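\documentclass{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Maximal subsemigroups of a finite semigroup as stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Donoven, Mitchell, and Wilson determined exactly which subsets of a finite
  semigroup are maximal subsemigroups, and turned their criteria into an
  algorithm. Their proof rests on the structure theorem of Graham, Graham, and
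  Rhodes, and on Graham's results about Rees 0-matrix semigroups. We give a
  short proof that assumes only stability and the Rees Theorem. The idea is that
  a maximal subsemigroup is either the complement of a $\gJ$-class or the
  stabiliser of a subset of one. The proof also shows that two of the tests in
  the original criteria are redundant.
\end{abstract}

\section{Introduction}

Throughout, $S$ is a finite semigroup. A \textit{subsemigroup} of $S$ is a
subset, possibly empty, that is closed under multiplication. It is
\textit{maximal} if it is maximal under inclusion among the subsemigroups
other than $S$.

Graham, Graham, and Rhodes~\cite{GGR} proved that a maximal subsemigroup omits
elements from only one $\gJ$-class, and listed the shapes that it can have in
that class. Graham~\cite{Graham} treated Rees 0-matrix semigroups. Donoven,
Mitchell, and Wilson~\cite{DMW} found necessary and sufficient conditions for
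each shape to occur in a given semigroup, and hence an algorithm. Their
conditions are applied to many families of monoids in~\cite{EKMW}, and the
subject is developed at length in Wilson's thesis~\cite{Wilson}.

The purpose of this paper is to give a simpler proof of the classification
in~\cite{DMW}, which is Theorem~\ref{thm-main} together with
Proposition~\ref{prop-list} below. The original proof has three substantial
inputs: the theorem of~\cite{GGR}, Graham's list of the maximal subsemigroups of
a Rees 0-matrix semigroup, and Graham's normal form with its description of the
idempotent generated subsemigroup. We use none of them, and obtain the first two
along the way. Instead, for a subset $C$ of a $\gJ$-class $J$, we consider
\[
  \Stab(C)=\set{s\in S}{Cs\cap J\subseteq C}.
\]
This set is always a subsemigroup. Suitable choices of $C$ both construct the
maximal subsemigroups and show that there are no others.

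The rest of this section fixes notation and states the theorem.
Section~\ref{sec-rees} describes the subsemigroups of a Rees 0-matrix semigroup
that meet every $\gH$-class. The theorem is proved in
Sections~\ref{sec-arbitrary}--\ref{sec-unions}. In Section~\ref{sec-algorithm}
we recover the precise formulations, the generating sets, and the algorithm
of~\cite{DMW}.

We write $\gL$, $\gR$, $\gH$, and $\gJ$ for Green's relations, $L_a$, $R_a$, and
$J_a$ for the classes of $a\in S$, and $S^1$ for $S$ with an identity adjoined.
The $\gJ$-classes are ordered by inclusion of the ideals they generate, and a
$\gJ$-class is \textit{regular} if it contains an idempotent. These two textbook
results are the only ones we quote.

\begin{lem}[Stability; Theorem A.2.4 in~\cite{RS}]\label{lem-stable}
  Let $a,s\in S$. If $as\in J_a$, then $as\in R_a$; and if $sa\in J_a$, then
  $sa\in L_a$.
\end{lem}

\begin{lem}[Rees Theorem; Sections 3.1 and 3.2 in~\cite{Howie}]\label{lem-rees}
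  Let $J$ be a $\gJ$-class of $S$. If $J$ is non-regular, then no product of two
  elements of $J$ lies in $J$. If $J$ is regular, then there are a group $G$,
  disjoint sets $I$ and $\Lambda$, a matrix $P=(p_{\lambda i})$ over
  $G\cup\{0\}$ with no zero row or column, and an identification
  $J=I\times G\times\Lambda$ with the following properties. The product
  $(i,g,\lambda)(j,h,\mu)$ lies in $J$ if and only if $p_{\lambda j}\neq0$, and
  it then equals $(i,gp_{\lambda j}h,\mu)$. The $\gR$-classes in $J$ are the
  \emph{rows} $R_i=\{i\}\times G\times\Lambda$, and the $\gL$-classes are the
  \emph{columns} $L_\lambda=I\times G\times\{\lambda\}$.
\end{lem}

Fix a generating set $X$ of $S$ and a $\gJ$-class $J$, and let
$X'=\set{x\in X}{J_x>J}$. We often use the following facts and their duals. The
first is immediate from the order on $\gJ$-classes. The second follows from
Lemma~\ref{lem-stable}, since $\gL$ is a right congruence.
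\begin{enumerate}[label=(F\arabic*), ref=F\arabic*]
  \item\label{f-between}
    If $c\in J$, $u,v\in S^1$, and $ucv\in J$, then $uc,cv\in J$. If a product
    lies in $J$, then each of its factors from $S\setminus J$ is strictly above
    $J$, and so belongs to $\genset{X'}$.
  \item\label{f-move}
    If $a,a'\in J$ are $\gL$-related and $as\in J$, then
    $a's\in R_{a'}\cap L_{as}$.
\end{enumerate}

Suppose that $J$ is regular. We write $H_{i\lambda}=R_i\cap L_\lambda$, fix
$i_0\in I$, and fix a set $E$ containing one idempotent from each column. The
\textit{Graham--Houghton graph} has vertex set $I\cup\Lambda$, and joins $i$ to
$\lambda$ when $p_{\lambda i}\neq0$. For $A\subseteq\Lambda$ and $B\subseteq I$
we define
\[
  A^\perp=\set{i\in I}{p_{\lambda i}=0\text{ for all }\lambda\in A},\qquad
  B^\perp=\set{\lambda\in\Lambda}{p_{\lambda i}=0\text{ for all }i\in B},
\]
\[
  T(A,B)=S\setminus\big((I\setminus B)\times G\times(\Lambda\setminus A)\big).
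\]
Thus $T(A,B)$ consists of $S\setminus J$, the columns in $A$, and the rows in
$B$.

The digraph $\Gamma_\gL$ has vertex set $\Lambda$, and an edge from $\lambda$ to
$\mu$ whenever $L_\lambda x$ meets $L_\mu$ for some $x\in X'$. The digraph
$\Gamma_\gR$ on $I$ is defined dually. A set of vertices is \textit{closed} if
no edge leaves it, and a \textit{source component} is a strongly connected
component that no edge enters. The maximal proper closed sets are precisely the
complements of the source components.

Finally, a \textit{labelling} with \textit{group} $V\leq G$ is a function $f$
from $I\cup\Lambda$ to the set of right cosets of $V$ such that $f(i_0)=V$, and
$f(\lambda)p_{\lambda i}=f(i)$ whenever $p_{\lambda i}\neq0$. It determines the
set
\[
  U_f=\set{(i,g,\lambda)\in J}{f(i)g=f(\lambda)}.
\]

\begin{thm}[cf. Sections 2 and 3 in~\cite{DMW}]\label{thm-main}
  Every maximal subsemigroup of a finite semigroup $S=\genset{X}$ contains
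  $S\setminus J$ for some $\gJ$-class $J$. Those containing $S\setminus J$ are
  exactly the following, and none is listed twice. If $J$ is non-regular:
  \begin{enumerate}[label=\emph{(S\arabic*)}, ref=S\arabic*]
    \item\label{s1}
      $S\setminus J$, provided that $\genset{X'}\cap J=\varnothing$.
  \end{enumerate}
  If $J$ is regular:
  \begin{enumerate}[label=\emph{(S\arabic*)}, ref=S\arabic*, start=2]
    \item\label{s2}
      $(S\setminus J)\cup U_f$, where $f$ is a labelling whose group is a
      maximal subgroup of $G$, and $EX'\cap J\subseteq U_f$;
    \item\label{s3}
      $T(A,B)$, where $A$ and $B$ are non-empty, $B=A^\perp$, $A=B^\perp$, and
      $A$ is closed;
    \item\label{s4}
      $T(A,\varnothing)$, where $A\neq\varnothing$ is the complement of a source
      component of $\Gamma_\gL$, and $A^\perp=\varnothing$;
    \item\label{s5}
      $T(\varnothing,B)$, where $B\neq\varnothing$ is the complement of a source
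      component of $\Gamma_\gR$, and $B^\perp=\varnothing$;
    \item\label{s6}
      $S\setminus J$, provided that $\genset{X'}\cap J=\varnothing$ and none of
      \eqref{s2}--\eqref{s5} occurs.
  \end{enumerate}
\end{thm}

The equations in~\eqref{s3} say that $A\cup B$ is a maximal independent set in
the Graham--Houghton graph.

The six types, the two digraphs, and the use of $EX'$ all come from~\cite{DMW},
whose results we cite by their numbers in the arXiv version. The action behind
$\Stab(C)$ is the Sch\"utzenberger representation~\cite[Section 3.5]{CP}.
Labellings are the satisfied states of a gain graph in the sense of~\cite{RZ}.
The spanning tree calculation that lists them is standard, and is the one
underlying the normal form of Graham~\cite{Graham} and Houghton~\cite{Houghton}.
Stabilisers have a comparable role among the maximal subalgebras of matrix
algebras; see~\cite{IS}. What this paper contributes is the proof. It also yields
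two small refinements of~\cite{DMW}: the set $Y$ in Proposition~\ref{prop-list},
and the last sentence of Corollary~\ref{cor-dmw}. We have not been able to check
these against the full text of~\cite{Wilson}, and claim no priority for them.

\section{Regular Rees 0-matrix semigroups}\label{sec-rees}

In this section $J$ is regular, and we work in the Rees 0-matrix semigroup
$J^*=J\cup\{0\}$, in which products that leave $J$ are set equal to $0$. Call
$U\subseteq J$ \textit{wide} if it meets every $\gH$-class of $J$ and
$U\cup\{0\}$ is a subsemigroup of $J^*$.

\begin{prop}\label{prop-wide}
  The map $f\mapsto U_f$ is a bijection from the labellings to the wide sets.
  If $f$ has group $V$, then $U_f$ has $|V|$ elements in each $\gH$-class of
  $J$, and $U_f$ is maximal among the wide sets other than $J$ if and only if
  $V$ is a maximal subgroup of $G$.
\end{prop}

\begin{proof}
  Let $f$ be a labelling with group $V$. The equation $f(i)g=f(\lambda)$ has
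  $|V|$ solutions $g$. If $(i,g,\lambda),(j,h,\mu)\in U_f$ and
  $p_{\lambda j}\neq0$, then $f(i)gp_{\lambda j}h=f(j)h=f(\mu)$. So $U_f$ is
  wide. It determines $f$, because
  \begin{equation}\label{eq-recover}
    f(\lambda)=\set{g}{(i_0,g,\lambda)\in U_f},
  \end{equation}
  and the values on $\Lambda$ determine those on $I$.

  Conversely, let $U$ be wide, and put
  $U(i,\lambda)=\set{g}{(i,g,\lambda)\in U}$. Then
  \begin{equation}\label{eq-product}
    U(i,\lambda)\,p_{\lambda j}\,U(j,\mu)\subseteq U(i,\mu)
    \quad\text{whenever }p_{\lambda j}\neq0.
  \end{equation}
  Every $\lambda$ admits such a $j$, and every $j$ admits such a $\lambda$.
  Hence $|U(i,\lambda)|\leq|U(i,\mu)|$ and $|U(j,\mu)|\leq|U(i,\mu)|$ for all
  indices, and so all of these sets have the same size. Put
  $f(\lambda)=U(i_0,\lambda)$. Comparing sizes in~\eqref{eq-product} gives
  \[
    f(\lambda)p_{\lambda j}\,g=f(\mu)
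    \quad\text{whenever }p_{\lambda j}\neq0\text{ and }(j,g,\mu)\in U.
  \]
  So $f(\lambda)p_{\lambda j}$ is the same set for all $\lambda$ with
  $p_{\lambda j}\neq0$; call it $f(j)$. Then $f(j)g=f(\mu)$ for all
  $(j,g,\mu)\in U$. In particular, $V=f(i_0)$ satisfies $Vg=f(\mu)$ for all
  $\mu$ and all $g\in f(\mu)$. Choosing $\mu$ with $p_{\mu i_0}\neq0$, we get
  $VV=Vf(\mu)p_{\mu i_0}=f(\mu)p_{\mu i_0}=V$. Thus $V$ is a subgroup, and the
  values of $f$ are right cosets of $V$. So $f$ is a labelling with
  $U\subseteq U_f$, and equality holds since both sets have $|V|$ elements in
  each $\gH$-class.

  Finally, if $V\leq W\leq G$, then $f'(v)=Wf(v)$ defines a labelling with group
  $W$ and $U_f\subseteq U_{f'}$. On the other hand, if $f'$ is any labelling
  with $U_f\subseteq U_{f'}$, then its group contains $V$
  by~\eqref{eq-recover}. The last assertion follows by comparing sizes.
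\end{proof}

Note that $U_f$ contains all the idempotents $(i,p_{\lambda i}^{-1},\lambda)$ of
$J$.

We now list the labellings for which $U_f$ contains a given set $Y\subseteq J$.
For type~\eqref{s2} we take $Y=EX'\cap J$. Form a weighted digraph on
$I\cup\Lambda$, with an edge from $\lambda$ to $i$ of weight $p_{\lambda i}$ for
each non-zero entry of $P$, and an edge from $i$ to $\lambda$ of weight $g$ for
each $(i,g,\lambda)\in Y$. Ignoring directions, let $\Sigma_1,\ldots,\Sigma_n$ be
its connected components, and choose a spanning tree and a root $v_k$ in each,
with $v_1=i_0$. Define $w_v\in G$ by requiring that $w_{v_k}=1$, and that
$w_ug=w_v$ for each tree edge from $u$ to $v$ of weight $g$. Let $G_k$ be the
group generated by the elements $w_ugw_v^{-1}$, taken over all the edges of
$\Sigma_k$.

\begin{prop}\label{prop-list}
  The labellings $f$ with group $V$ and $Y\subseteq U_f$ correspond bijectively
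  to the tuples of cosets $(Vg_1,\ldots,Vg_n)$ such that $g_1=1$ and
  $G_k\leq g_k^{-1}Vg_k$ for all $k$. The correspondence is given by
  $f(v)=Vg_kw_v$ for $v\in\Sigma_k$.
\end{prop}

\begin{proof}
  We require $f(i_0)=V$, and $f(u)g=f(v)$ for every edge from $u$ to $v$ of
  weight $g$. Write $f(v_k)=Vg_k$. The equations for the tree edges say that
  $f(v)=Vg_kw_v$ on $\Sigma_k$. The equation for any edge of $\Sigma_k$ then
  reads $Vg_kw_ugw_v^{-1}=Vg_k$, that is, $w_ugw_v^{-1}\in g_k^{-1}Vg_k$.
\end{proof}

The conjugates $t^{-1}Vt$ correspond to the cosets $N_G(V)t$. Left multiplication
by $t^{-1}$ takes the right cosets of $V$ to those of $t^{-1}Vt$, and commutes
with the right action of $G_k$. Hence the number of sets $U_f\supseteq Y$ whose
group is conjugate to $V$ is
\[
  \big|\set{N_G(V)t}{G_1\leq t^{-1}Vt}\big|\cdot
  \prod_{k=2}^n\big|\set{Vg}{G_k\leq g^{-1}Vg}\big|.
\]
When $Y=\varnothing$, the change of coordinates
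$(i,g,\lambda)\mapsto(i,w_igw_\lambda^{-1},\lambda)$ is Graham's normalisation.
It sends the part of $U_f$ with $i\in\Sigma_k$ and $\lambda\in\Sigma_l$ to the
triples with middle entry in $g_k^{-1}Vg_l$. This is the description
in~\cite[Lemma 2.3]{DMW}, and the count is~\cite[Corollary 2.8]{DMW}.

\section{Arbitrary semigroups}\label{sec-arbitrary}

We return to $S$. The first lemma is from~\cite{GGR}; a similar direct argument
appears in~\cite[Theorem 2.1]{Nehaniv}.

\begin{lem}\label{lem-one-class}
  If $M$ is a maximal subsemigroup of $S$, then $S\setminus M$ lies in one
  $\gJ$-class.
\end{lem}

\begin{proof}
  If $a\notin M$, then $M\cup S^1aS^1$ is a subsemigroup larger than $M$, and so
  it is $S$. Hence any two elements outside $M$ generate the same ideal.
\end{proof}

\begin{lem}\label{lem-stab}
  Let $J$ be a $\gJ$-class, and let $C\subseteq J$.
  \begin{enumerate}[label=\emph{(\roman*)}]
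    \item
      $\genset{S\setminus J}\cap J=\genset{X'}\cap J$. So $S\setminus J$ is a
      subsemigroup if and only if $\genset{X'}\cap J=\varnothing$.
    \item
      $\Stab(C)$ is a subsemigroup, and it contains $S\setminus J$ if and only
      if it contains $X'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (i) is immediate from~\eqref{f-between}. If $s,t\in\Stab(C)$, $c\in C$,
  and $cst\in J$, then $cs\in J$ by~\eqref{f-between}. So $cs\in C$, and then
  $cst\in C$. Thus $\Stab(C)$ is a subsemigroup. If $s\in S\setminus J$, then
  by~\eqref{f-between} either $s\in\genset{X'}$, or $Cs\cap J=\varnothing$ and
  $s\in\Stab(C)$ vacuously.
\end{proof}

\subsection{Non-regular $\gJ$-classes: type~\eqref{s1}}

Let $J$ be non-regular, and let $T\supseteq S\setminus J$ be a subsemigroup
containing some $a\in J$. Any $b\in J$ equals $uav$ for some $u,v\in S^1$. Since
$ua,av\in J$, Lemma~\ref{lem-rees} shows that $u,v\notin J$, and so $b\in T$.
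Thus $T=S$. Therefore $S\setminus J$ is the only candidate, and it is maximal as
soon as it is a subsemigroup. By Lemma~\ref{lem-stab}(i), this
proves~\eqref{s1}.

For the rest of the proof, $J$ is regular.

\subsection{Maximal subsemigroups that meet every $\gH$-class: type~\eqref{s2}}

\begin{lem}\label{lem-lift}
  Let $f$ be a labelling. Then $(S\setminus J)\cup U_f$ is a subsemigroup if and
  only if $EX'\cap J\subseteq U_f$.
\end{lem}

\begin{proof}
  ($\Rightarrow$) The subsemigroup contains both $E$ and $X'$.

  ($\Leftarrow$) We show that the set is $\Stab(C)$, where $C=U_f\cap R_{i_0}$.
  Let $a=(i,g,\lambda)\in J$. There are elements $c=(i_0,h,\mu)\in C$ with
  $p_{\mu i}\neq0$. For each of them $f(i_0)hp_{\mu i}g=f(i)g$, so that
  $ca\in C$ if and only if $a\in U_f$. Hence $\Stab(C)\cap J=U_f$.

  Now let $x\in X'$ and $c\in C$ with $cx\in J$, and take $e\in E\cap L_c$. Then
  $ce=c$, and $ex\in J$ by~\eqref{f-move}. So $ex\in U_f\subseteq\Stab(C)$, and
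  $cx=c(ex)\in C$. Thus $X'\subseteq\Stab(C)$, and Lemma~\ref{lem-stab}(ii)
  applies.
\end{proof}

If a subsemigroup $T\supseteq S\setminus J$ meets every $\gH$-class of $J$, then
$T\cap J$ is wide. By Proposition~\ref{prop-wide} and Lemma~\ref{lem-lift}, these
subsemigroups are therefore exactly the sets $(S\setminus J)\cup U_f$ with
$EX'\cap J\subseteq U_f$. This condition passes to larger wide sets. So such a
subsemigroup is maximal if and only if $U_f$ is maximal among the wide sets other
than $J$, that is, if and only if the group of $f$ is maximal in $G$. This
proves~\eqref{s2}.

\subsection{Maximal subsemigroups that miss an $\gH$-class:
types~\eqref{s3}--\eqref{s6}}\label{sec-unions}

Write $L_A=I\times G\times A$ for $A\subseteq\Lambda$. If
$A,A'\subsetneq\Lambda$ and $B,B'\subsetneq I$, then comparing complements shows
that
\begin{equation}\label{eq-order}
  T(A,B)\subseteq T(A',B')\quad\text{if and only if}\quad
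  A\subseteq A'\text{ and }B\subseteq B'.
\end{equation}

\begin{lem}\label{lem-closed}
  Let $\varnothing\neq A\subsetneq\Lambda$. Then $\Stab(L_A)$ contains
  $S\setminus J$ if and only if $A$ is closed. In that case $A^\perp$ is a
  proper closed subset of $I$, and $\Stab(L_A)=T(A,A^\perp)$, which is a proper
  subsemigroup.
\end{lem}

\begin{proof}
  By definition, $A$ is closed if and only if $X'\subseteq\Stab(L_A)$, so the
  first claim follows from Lemma~\ref{lem-stab}(ii). Suppose that $A$ is closed.
  For $b=(i,g,\lambda)$, the set $L_Ab\cap J$ is empty if $i\in A^\perp$, and is
  a non-empty subset of $L_\lambda$ otherwise. Hence $\Stab(L_A)=T(A,A^\perp)$.
  Since $P$ has no zero row, $A^\perp\neq I$. Lastly, if
  $L_Ab\cap J=\varnothing$ and $x\in X'$, then
  $L_Axb\cap J\subseteq L_Ab\cap J=\varnothing$ by~\eqref{f-between}, and so
  $A^\perp$ is closed.
\end{proof}

The dual statement holds for subsets of $I$. In particular, $B$ is also closed
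in~\eqref{s3}, so that this type is self-dual. The next lemma takes the place of
the structure theorem of~\cite{GGR}.

\begin{lem}\label{lem-key}
  Let $T\supseteq S\setminus J$ be a subsemigroup that meets one $\gH$-class of
  $J$ and misses another. Then $T\subseteq T(A,A^\perp)$ for some non-empty
  closed $A\subsetneq\Lambda$, or $T\subseteq T(B^\perp,B)$ for some non-empty
  closed $B\subsetneq I$.
\end{lem}

\begin{proof}
  Suppose that $T$ meets $H_{i\lambda}$ and misses $H_{j\mu}$. According as $T$
  misses or meets $H_{i\mu}$, the row $R_i$ or the column $L_\mu$ contains
  $\gH$-classes of both kinds. By duality, assume the former. Then
  $A=\set{\nu\in\Lambda}{T\cap H_{i\nu}\neq\varnothing}$ is non-empty and
  proper. Let $t\in T$ and $a\in L_A$ with $at\in J$, and choose
  $a'\in T\cap R_i\cap L_a$. By~\eqref{f-move}, $a't\in T\cap R_i\cap L_{at}$,
  and so $at\in L_A$. Thus $T\subseteq\Stab(L_A)$, and Lemma~\ref{lem-closed}
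  applies.
\end{proof}

\begin{prop}\label{prop-unions}
  A set $T\supseteq S\setminus J$ that meets one $\gH$-class of $J$ and misses
  another is a maximal subsemigroup if and only if it has type~\eqref{s3},
  \eqref{s4}, or~\eqref{s5}.
\end{prop}

\begin{proof}
  ($\Rightarrow$) By Lemmas~\ref{lem-closed} and~\ref{lem-key}, and duality, we
  may assume that $T=T(A,B)$, where $A$ is non-empty, proper, and closed, and
  $B=A^\perp$. If $B\neq\varnothing$, then $T$ lies in the proper subsemigroup
  $T(B^\perp,B)$. So $A=B^\perp$, which is~\eqref{s3}. If $B=\varnothing$, then
  $T$ lies in the proper subsemigroup $T(A',\varnothing)$ for every proper
  closed $A'\supseteq A$. So $A$ is a maximal proper closed set, which
  is~\eqref{s4}.

  ($\Leftarrow$) By duality, let $T=T(A,B)$ have type~\eqref{s3} or~\eqref{s4}.
  In both cases $B=A^\perp$, and $T$ is a proper subsemigroup by
  Lemma~\ref{lem-closed}. Let $T'\supseteq T$ be a proper subsemigroup. It
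  contains a whole $\gH$-class of $J$, so by Proposition~\ref{prop-wide} it
  cannot meet them all. Lemmas~\ref{lem-closed} and~\ref{lem-key} now give
  $T'\subseteq T(A',B')$, where $A'$ and $B'$ are proper and closed, and
  $B'\subseteq(A')^\perp$. By~\eqref{eq-order}, $A\subseteq A'$ and
  $B\subseteq B'\subseteq(A')^\perp\subseteq A^\perp=B$, so $B'=B$. In
  type~\eqref{s3} it follows that $A'\subseteq B^\perp=A$. In type~\eqref{s4},
  $A'=A$ because $A$ is a maximal proper closed set. Hence $T'=T$.
\end{proof}

The only remaining candidate is $S\setminus J$. It is maximal if and only if it
is a subsemigroup and lies in none of the maximal subsemigroups found above. By
Lemma~\ref{lem-stab}(i), this is~\eqref{s6}. Proposition~\ref{prop-wide}
and~\eqref{eq-order} show that there are no repetitions, and the proof of
Theorem~\ref{thm-main} is complete.

\subsection{The algorithm}\label{sec-algorithm}

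By Lemma~\ref{lem-stab}(i), some maximal subsemigroup contains $S\setminus J$ if
and only if $X\cap J\not\subseteq\genset{X'}$. So the following steps, carried
out for each such $J$, list every maximal subsemigroup once.
\begin{enumerate}
  \item
    If $J$ is non-regular, go to step 5.
  \item
    List type~\eqref{s2} by applying Proposition~\ref{prop-list}, with
    $Y=EX'\cap J$, to the maximal subgroups of $G$.
  \item
    List type~\eqref{s3} from the maximal independent sets $A\cup B$ of the
    Graham--Houghton graph in which $A$ and $B$ are non-empty and $A$ is closed.
  \item
    List types~\eqref{s4} and~\eqref{s5} by testing the source components of
    $\Gamma_\gL$ and $\Gamma_\gR$.
  \item
    If nothing has been listed for $J$, list $S\setminus J$.
\end{enumerate}

For instance, let $S=J^*$ be a regular Rees 0-matrix semigroup. For the class $J$
we have $X'=\varnothing$, so all sets are closed and the source components are
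single vertices. Since $0$ and any idempotent form a subsemigroup, \eqref{s6}
occurs only when $|J|=1$. The class $\{0\}$ contributes $S\setminus\{0\}$ exactly
when $P$ has no zero entry. This recovers Graham's list, as corrected
in~\cite[Proposition 1.5]{DMW}.

The criteria of~\cite{DMW} use two further graphs, whose vertices are the
strongly connected components of $\Gamma_\gL$ and $\Gamma_\gR$. Two components
are adjacent in $\Delta$ if $p_{\lambda i}\neq0$ for some $\lambda$ in one and
$i$ in the other. They are adjacent in $\Theta$ if some such $H_{i\lambda}$ meets
$\genset{X'}$, with no condition on $p_{\lambda i}$. A component of $\Gamma_\gL$
has \textit{colour $0$} if none of its columns meets $\genset{X'}$.

\begin{cor}[Corollaries 3.11 and 3.15 in~\cite{DMW}]\label{cor-dmw}
  Let $\varnothing\neq A\subsetneq\Lambda$ and $\varnothing\neq B\subsetneq I$.
  \begin{enumerate}[label=\emph{(\roman*)}]
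    \item
      $T(A,B)$ is a maximal subsemigroup if and only if $A$ and $B$ are closed,
      and their components form a maximal independent set in $\Delta$ that meets
      every edge of $\Theta$.
    \item
      $T(A,\varnothing)$ is a maximal subsemigroup if and only if
      $\Lambda\setminus A$ is a source component of colour $0$, and there is no
      maximal subsemigroup $T(A,B')$ with $B'\neq\varnothing$.
  \end{enumerate}
  Both statements remain true if the conditions on $\Theta$ and on the colour are
  deleted.
\end{cor}

\begin{proof}
  Closed sets are unions of components. The conditions on $\Theta$ and on the
  colour say that the set in question contains $\genset{X'}$, which is
  automatic for a subsemigroup. It is therefore enough to prove the statements
  without them.

  (i) If $A$ and $B$ are closed, then $A^\perp$ and $B^\perp$ are closed, and so
  are unions of components. Maximal independence in $\Delta$ then says exactly
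  that $B=A^\perp$ and $A=B^\perp$.

  (ii) Let $\Lambda\setminus A$ be a source component. If
  $B'=A^\perp\neq\varnothing$, then $(B')^\perp$ is a proper closed set
  containing $A$. It therefore equals $A$, and $T(A,B')$ has type~\eqref{s3}. So
  the last condition in (ii) is equivalent to $A^\perp=\varnothing$.
\end{proof}

Thus $\Theta$ and the colours need not be computed.

\begin{ex}
  In~\cite[Example 3.7]{DMW}, the components of $\Gamma_\gL$ can be named
  $a,b,c,d$, with edges $a\to c$, $b\to c$, $b\to d$, and $c\to d$. Those of
  $\Gamma_\gR$ can be named $p,q,r,s$, so that the neighbourhoods of $a,b,c,d$ in
  $\Delta$ are $pqs$, $prs$, $rs$, and $qr$. The non-empty proper closed sets $A$
  are $d$, $cd$, $acd$, and $bcd$, with $A^\perp$ equal to $ps$, $p$,
  $\varnothing$, and $\varnothing$, respectively. Since $(ps)^\perp=d$ and
  $p^\perp=cd$, there are two maximal subsemigroups of type~\eqref{s3} and two of
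  type~\eqref{s4}, in agreement with~\cite{DMW}.
\end{ex}

We end with the generating sets in which the algorithm of~\cite{DMW} returns its
output. They play no part in Theorem~\ref{thm-main}. The first is a quick
consequence of Proposition~\ref{prop-wide}.

\begin{cor}[cf. Proposition 2.7 in~\cite{DMW}]
  Let $f$ be a labelling. Choose an edge $\{i_k,\lambda_k\}$ in each connected
  component of the Graham--Houghton graph. Then $U_f\cup\{0\}$ is generated by
  the idempotents of $J^*$, the group $U_f\cap H_{i_1\lambda_1}$, and one element
  from each of $U_f\cap H_{i_1\lambda_k}$ and $U_f\cap H_{i_k\lambda_1}$ for
  $k\geq2$.
\end{cor}

\begin{proof}
  Let $Q\subseteq U_f\cup\{0\}$ be the subsemigroup generated. If
  $p_{\lambda j},p_{\mu j}\neq0$, then right multiplication by the idempotent in
  $H_{j\mu}$ maps $H_{i\lambda}$ into $H_{i\mu}$. So $Q$ meets every $\gH$-class
  in $R_{i_1}$, and dually in $L_{\lambda_1}$. Since
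  $H_{i\lambda_1}H_{i_1\lambda}\subseteq H_{i\lambda}$, the set $Q\setminus\{0\}$
  is wide. It agrees with $U_f$ on $H_{i_1\lambda_1}$, so it equals $U_f$ by
  Proposition~\ref{prop-wide}.
\end{proof}

For the other types we follow~\cite[Propositions 3.13 and 3.17]{DMW}. Let $Z$
consist of $X\setminus J$ and generators for the ideal of elements strictly below
$J$, so that $\genset{Z}=\genset{S\setminus J}$. A \textit{frame} for a set
$B'\times G\times A'$ that contains a group $\gH$-class $H$ consists of:
generators for $H$; for each source component of the subdigraph of $\Gamma_\gL$
induced on $A'$, an element in the row of $H$ whose column is in that component;
and the dual elements for $B'$.

\begin{prop}
  A subsemigroup $T(A,\varnothing)$ of type~\eqref{s4} is generated by $Z$ and a
  frame for $I\times G\times A$, and dually for~\eqref{s5}. A subsemigroup
  $T(A,B)$ of type~\eqref{s3} is generated by $Z$, frames for
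  $(I\setminus B)\times G\times A$ and $B\times G\times(\Lambda\setminus A)$, and
  one element of $B\times G\times K$ for each source component $K\subseteq A$ of
  $\Gamma_\gL$.
\end{prop}

\begin{proof}
  The frames exist, because every row and column contains a group and
  $B=A^\perp$ in~\eqref{s3}. All the proposed generators lie in the subsemigroup
  in question; let $Q$ be the subsemigroup they generate. By~\eqref{f-move},
  multiplication by $X'$ moves elements of $Q$ along the edges of $\Gamma_\gL$
  without changing their rows, and dually. So, given a frame for
  $B'\times G\times A'$ and $(i,\lambda)\in B'\times A'$, there are $y,z\in Q$
  with $y\in R_i$ in the column of $H$, and $z\in L_\lambda$ in the row of $H$.
  Then $H_{i\lambda}=yHz\subseteq Q$.

  It remains to treat $i\in B$ and $\lambda\in A$ in type~\eqref{s3}. The vertex
  $\lambda$ is reachable from a source component $K$ of $\Gamma_\gL$. Whether $K$
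  lies inside or outside $A$, the set $Q$ meets $B\times G\times K$. So $Q$
  contains some $r\in H_{j\lambda}$ with $j\in B$. Choose $\mu$ with
  $p_{\mu j}\neq0$. Then $\mu\notin A$, and so
  $H_{i\lambda}=H_{i\mu}r\subseteq Q$.
\end{proof}

\end{document}
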